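# FERMIONIC FORMULAE FOR PARABOLIC HALL–LITTLEWOOD POLYNOMIALS AND FOR ALL STANDARD $\widehat{sl}(n)$–MODULES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the fermionic formula for the monomial coefficients of modified Hall–Littlewood polynomials to the parabolic polynomials indexed by a sequence of rows followed by an arbitrary partition. A limit gives a fermionic formula without signs for the character of every integrable highest weight $\widehat{sl}(n)$–module. We also give a multinomial formula in which the rows are replaced by arbitrary rectangles. Finally, we disprove Kirillov's conjecture on multinomial formulae for one dimensional sums with arbitrary boundary condition.

**Contents**

§0. Introduction
§1. Parabolic modified Hall–Littlewood polynomials
§2. A statistic on tuples of tableaux
§3. Main results
§4. Proofs of Theorems 2.1, 3.1, 3.2 and 3.3
§5. One dimensional sums with boundary conditions
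References

## §0. Introduction.

By Theorem 3.1 of [Ki] (see also [HKKOTY]), the coefficient of $x^\mu$ in the modified Hall–Littlewood polynomial $Q'_\lambda(X_n;t)$ is
$$\mathcal P_{\lambda\mu}(t)=\sum_\nu t^{c(\nu)}B_\nu(t).\tag{0.1}$$
The sum is over the flags of partitions $0=\nu^{(0)}\subset\cdots\subset\nu^{(n)}=\lambda'$ with $|\nu^{(k)}|-|\nu^{(k-1)}|=\mu_k$, and
$$c(\nu)=\sum_{k=1}^n\sum_{j\ge1}\binom{\nu^{(k)}_j-\nu^{(k-1)}_j}{2},\qquad 
B_\nu(t)=\prod_{k=1}^{n-1}\prod_{j\ge1}\begin{bmatrix}\nu_j^{(k+1)}-\nu_{j+1}^{(k)}\\ \nu_j^{(k)}-\nu_{j+1}^{(k)}\end{bmatrix}_t .$$

Garbali and Wheeler [GW] extended (0.1) to modified Macdonald polynomials. We extend it in the direction needed for characters of affine Lie algebras, that of the parabolic polynomials $Q'_R$ attached to a sequence $R$ of partitions. The results are as follows.

• **A fermionic formula for rows followed by an arbitrary partition** (Theorem 3.1). If $R=((\lambda_1),\dots,(\lambda_L),\kappa)$ and $\kappa_1\le\lambda_L$, then
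$$\mathcal P_{R\mu}(t)=\sum_S\sum_\nu t^{c(\nu)+b_S(\nu)}B_\nu(t).\tag{0.2}$$
Here $S$ runs over the semistandard tableaux of shape $\kappa$, and $b_S$ is an explicit linear form. Formula (0.1) is the case $\kappa=\emptyset$.

• **A fermionic formula without signs for every standard $\widehat{sl}(n)$–module** (Theorem 3.2). There is no restriction on the rank, the level or the highest weight. Such formulae were known for $n=2$ [LP], and for highest weights $l_0\Lambda_0+l_j\Lambda_j$ [Ge]. The limits of (0.1) taken in [HKKOTY] give modules that are in general reducible. For an arbitrary highest weight, Ardonne, Kedem and Stone [AKS] wrote the character as a combination of fermionic sums whose coefficients are entries of an inverse Kostka matrix, and so are not positive. In our formula every coefficient is $1$. To our knowledge it is the first such formula for all highest weights.

• **A multinomial formula for arbitrary rectangles followed by a partition** (Theorem 3.3). It covers the unrestricted one dimensional sums of all tensor products of Kirillov–Reshetikhin crystals of type $A$. The formula of Deka and Schilling [DS] for these sums uses inclusion–exclusion. For equal rectangles, a formula of our kind already follows by combining Iijima's multinomial expansion of LLT polynomials [I] with [GH]. For columns see also [FM].

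• **A counterexample to Conjecture 7.1 of [Ki]** (Theorem 5.1). The conjecture holds for the highest weight boundary condition. For arbitrary boundary conditions it fails already for the shape $(3)$ and $n=3$.

Section 1 defines $Q'_R$ and relates it to Demazure characters. Section 2 expresses it as an LLT polynomial. The main theorems are stated in Section 3 and proved in Section 4. Section 5 contains the counterexample and two questions that we leave open.

## §1. Parabolic modified Hall–Littlewood polynomials.

**1.1. Definition.**

Let $X_n=(x_1,\dots,x_n)$ and $(t)_m=(1-t)\cdots(1-t^m)$. We write $\mathrm{Tab}(\rho)$ for the set of semistandard tableaux of shape $\rho$ with entries at most $n$. The weight of $T$ is $w(T)$, and $x^T=x^{w(T)}$.

Let $R=(R_1,\dots,R_p)$ be a sequence of nonempty partitions with $N$ parts in total, and let $\gamma\in\mathbf Z^N$ be their concatenation. The indices $1,\dots,N$ split into $p$ consecutive *blocks*. The sequence $R$ is *dominant* if $\gamma$ is a partition. We call it *almost rectangular* if it is dominant and $R_1,\dots,R_{p-1}$ are rectangles. Put
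$$\Omega_R(y)=\prod_{1\le i<j\le N}(1-y_i/y_j)\prod_{\substack{i<j\\ \text{in different blocks}}}(1-ty_i/y_j)^{-1},$$
expanded in powers of $t$. The generalized Kostka polynomials of [SW] and [Ki, §6.4] are the constant terms
$$K_{\eta R}(t)=\mathrm{CT}\big(y^\gamma s_\eta(y^{-1})\,\Omega_R(y)\big).\tag{1.1}$$
We set
$$Q'_R(X_n;t)=\sum_\eta K_{\eta R}(t)s_\eta(X_n)=\sum_{\mu\in\mathbf Z_{\ge0}^n}\mathcal P_{R\mu}(t)x^\mu .$$
If $R$ consists of the rows of $\lambda$, then $Q'_R=Q'_\lambda$.

Only sums of positive roots occur as exponents in $\Omega_R$. Hence, for dominant $R$,
$$K_{\gamma R}(t)=1,\qquad K_{\eta R}(t)=0\ \text{ unless }\eta\ge\gamma\text{ in the dominance order}.\tag{1.2}$$

**1.2. Demazure characters.**

Let $n\ge2$, and let $V(\Lambda)$ be the integrable highest weight $\widehat{sl}(n)$–module of level $l\ge1$ with highest weight $\Lambda$. Write
$$\Lambda=(l-\kappa_1)\Lambda_0+\sum_{i=1}^{n-1}(\kappa_i-\kappa_{i+1})\Lambda_i,\qquad l\ge\kappa_1\ge\cdots\ge\kappa_n=0 .$$
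Put $e^{-\alpha_i}=x_{i+1}/x_i$ for $1\le i<n$, and $e^{-\alpha_0}=tx_1/x_n$. Then
$$\chi_\Lambda:=x^\kappa e^{-\Lambda}\,\mathrm{ch}\,V(\Lambda)=s_\kappa(X_n)+O(t).$$

The link between $Q'_R$ and Demazure characters is known [Sh2], [BMP]. We prove the form of it that we need.

**Proposition 1.1.** *Let $R(M)$ consist of $nM$ rows of length $l$ followed by $\kappa$, and let $e_M=M|\kappa|+ln\binom M2$. Then*
$$\chi_\Lambda=\lim_{M\to\infty}t^{-e_M}(x_1\cdots x_n)^{-lM}Q'_{R(M)}(X_n;t).$$

*Proof.* By the Cauchy identity,
$$Q'_R=\mathrm{CT}\Big(y^\gamma\,\Omega_R\prod_{k,i}(1-x_k/y_i)^{-1}\Big).$$
For a power series $\varphi$, partial fractions give
$$\mathrm{CT}_{y_1}\Big(\varphi(y_1)\prod_k(1-x_k/y_1)^{-1}\Big)=\sum_k\varphi(x_k)\prod_{m\ne k}(1-x_m/x_k)^{-1}.$$
For a sequence $((l),R)$ take $\varphi(y_1)=y_1^l\prod_{j>1}(1-y_1/y_j)/(1-ty_1/y_j)$. Multiplication by $\varphi(x_k)/x_k^l$ replaces $x_k$ by $tx_k$ in the remaining Cauchy kernel. We obtain the Morris recurrence
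$$Q'_{((l),R)}=\pi\sigma Q'_R,\qquad (\sigma f)(x)=x_1^lf(x_2,\dots,x_n,tx_1),$$
where $\pi$ is the Demazure operator of the longest element of $S_n$. Also $Q'_{(\kappa)}=s_\kappa=\pi x^\kappa$.

Let $\pi_i=(1-e^{-\alpha_i})^{-1}(1-e^{-\alpha_i}r_i)$, $i\in\mathbf Z/n$, be the affine Demazure operators of level $l$. Here $r_0x^\mu=x^\mu(tx_1/x_n)^{l-\mu_1+\mu_n}$. One checks on monomials that
$$\sigma\pi_i\sigma^{-1}=\pi_{i+1},\qquad \sigma^nx^\mu=t^{|\mu|}(x_1\cdots x_n)^lx^\mu.$$
Therefore
$$Q'_{R(M)}=t^{e_M}(x_1\cdots x_n)^{lM}\,\pi^{(0)}\pi^{(1)}\cdots\pi^{(nM)}x^\kappa ,$$
where $\pi^{(j)}$ is the Demazure operator of the longest element of $\langle r_i: i\not\equiv j\rangle$.

By the Demazure character formula [Ku, Ch. VIII], $\pi^{(0)}\cdots\pi^{(nM)}x^\kappa$ is the character of the Demazure module $V_w(\Lambda)$, where $w$ is the Demazure product of these longest elements. Two consecutive factors involve all simple reflections. So these modules exhaust $V(\Lambda)$ as $M\to\infty$. ∎

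## §2. A statistic on tuples of tableaux.

**2.1. The statistic $d$.**

The content of a box $u=(i,j)$ is $\mathrm{ct}(u)=j-i$. For two tableaux $T,U$, let $D(T,U)$ be the number of pairs of boxes $u\in T$, $u'\in U$ such that
$$\mathrm{ct}(u')=\mathrm{ct}(u),\ \ T(u)<U(u'),\qquad\text{or}\qquad \mathrm{ct}(u')=\mathrm{ct}(u)+1,\ \ T(u)>U(u').$$
Let $T^0$ be the tableau of the same shape as $T$ whose $i$-th row is filled with $i$. Put
$$d(T,U)=D(T,U)-D(T^0,U^0),\qquad n(R)=\sum_{a<b}|R_a\cap R_b| .$$

**Theorem 2.1.** *If $R$ is almost rectangular, then*
$$Q'_R(X_n;t)=\sum_{T_a\in\mathrm{Tab}(R_a)}t^{\,n(R)-\sum_{a<b}d(T_a,T_b)}\;x^{T_1}\cdots x^{T_p}.$$

For rectangles this is, up to conventions, a conjecture of [KS] (Conjecture 6.8 in [Ki]). That case was proved by Grojnowski and Haiman in the unpublished manuscript [GH]. Our applications need a non-rectangular last shape, so we give a full proof in Subsection 4.1. It follows the Hecke algebra method of [GH] and [BHMPS].

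The polynomials of [LLT], in the form of [HHL], are
$$G(\rho_1,\dots,\rho_p;t)=\sum_{T_a\in\mathrm{Tab}(\rho_a)}t^{\sum_{a<b}D(T_b,T_a)}x^{T_1}\cdots x^{T_p}.$$
They are symmetric. By [HHL, Lemma 10.1], in infinitely many variables,
$$G(R_p,\dots,R_1;t)=t^{A}\,\omega\,G(R'_1,\dots,R'_p;t^{-1}).\tag{2.1}$$
Here $\omega s_\eta=s_{\eta'}$, and $A$ is the number of pairs $u\in R_a$, $u'\in R_b$, $a<b$, with $\mathrm{ct}(u')-\mathrm{ct}(u)\in\{0,1\}$.

**2.2. Lattice paths.**

To column $j$ of $T\in\mathrm{Tab}(\rho)$ attach the path whose position at time $k=0,\dots,n$ is
$$\#\{\text{entries}\le k\text{ in column }j\}-j .$$
At each step a path either *idles* or *moves* one unit to the right. We draw time upwards. This gives a bijection $T\mapsto\Gamma(T)$ from $\mathrm{Tab}(\rho)$ to the vertex-disjoint families of paths from the positions $-j$ to the positions $\rho'_j-j$, $1\le j\le\rho_1$.

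Let $\mathrm{cr}(T,U)$ count the pairs formed by an edge of $\Gamma(T)$ and an edge of $\Gamma(U)$ of the following two kinds:

i) they have the same initial vertex, the edge of $T$ moves, and the edge of $U$ idles;

ii) they have the same final vertex, the edge of $T$ idles, and the edge of $U$ moves.

In both cases the edge of $T$ lies on the right.

**Lemma 2.2.** *The number $\mathrm{cr}(T,U)-2D(T,U)$ depends only on the shapes of $T$ and $U$.*

*Proof.* A box of content $c$ with entry $k$ is a move from $-c-1$ to $-c$ at step $k$. Let $I_U(k,m)\in\{0,1\}$ be the number of idle edges of $\Gamma(U)$ at position $m$ and step $k$. Counting arrivals at $m$ and departures from $m$ gives
$$I_U(k,m)=\mathrm{const}+\#\{u':\mathrm{ct}(u')=-m,\ U(u')<k\}+\#\{u':\mathrm{ct}(u')=-m-1,\ U(u')>k\},$$
where the constant depends only on $m$ and the shape.

The number of pairs of kind i) is $\sum_{u\in T}I_U(T(u),-\mathrm{ct}(u)-1)$. The number of pairs of kind ii) is $\sum_{u'\in U}I_T(U(u'),-\mathrm{ct}(u'))$. Each sum equals $D(T,U)$ plus a constant depending only on the shapes. ∎

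## §3. Main results.

**3.1. Rows followed by an arbitrary partition.**

For $S\in\mathrm{Tab}(\kappa)$ and an array $\nu=(\nu_j^{(k)})$ put
$$b_S(\nu)=\sum_{(i,j)\in\kappa,\ j\ge i}\Big(\nu^{(S_{ij})}_{j-i}-\nu^{(S_{ij}-1)}_{j-i+1}\Big).\tag{3.1}$$

**Theorem 3.1.** *Let $\lambda=(\lambda_1,\dots,\lambda_L)$ and $\kappa$ be partitions with $\kappa_1\le\lambda_L$, and let $R=((\lambda_1),\dots,(\lambda_L),\kappa)$. For every $\mu\in\mathbf Z^n_{\ge0}$,*
$$\mathcal P_{R\mu}(t)=\sum_{S\in\mathrm{Tab}(\kappa)}\ \sum_\nu t^{c(\nu)+b_S(\nu)}\prod_{k=1}^{n-1}\prod_{j\ge1}\begin{bmatrix}\nu_j^{(k+1)}-\nu_{j+1}^{(k)}\\ \nu_j^{(k)}-\nu_{j+1}^{(k)}\end{bmatrix}_t .$$
*The inner sum is over the flags $0=\nu^{(0)}\subset\cdots\subset\nu^{(n)}=\lambda'$ with $|\nu^{(k)}|-|\nu^{(k-1)}|=\mu_k-w_k(S)$. In (3.1) we put $\nu_0^{(k)}=L$.*

**Example.** Take $\lambda=(2)$, $\kappa=(2,1)$ and $\mu=(2,2,1)$. The tableaux
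$$11/2,\quad 11/3,\quad 12/2,\quad 12/3,\quad 13/2,\quad 22/3$$
contribute $t,\ t,\ t^2,\ t^2,\ t,\ 1$. The total $1+3t+2t^2$ agrees with $Q'_R=s_{221}+ts_{311}+ts_{32}+t^2s_{41}$.

**3.2. Characters of standard modules.**

Let $\Lambda$, $l$ and $\kappa$ be as in Subsection 1.2. Let $\mathcal S(\kappa)$ be the set of $S\in\mathrm{Tab}(\kappa)$ whose diagonal entries are as large as possible, that is,
$$S_{ii}=n-\kappa'_i+i\quad\text{for all }(i,i)\in\kappa .$$

**Theorem 3.2.** *For every dominant integral weight $\Lambda$ of $\widehat{sl}(n)$ of level $l\ge1$,*
$$\chi_\Lambda=\frac1{(t)_\infty^{\,n-1}}\sum_{S\in\mathcal S(\kappa)}x^S\sum_a\frac{t^{\,q(a)+b_S(a)}}{\prod_{k=1}^{n-1}\prod_{j=1}^{l-1}(t)_{a^{(k)}_j-a^{(k)}_{j+1}}}\ \prod_{k=1}^{n-1}\Big(\frac{x_k}{x_{k+1}}\Big)^{a_1^{(k)}+\cdots+a_l^{(k)}} .$$
*The inner sum is over the integer arrays with $a_1^{(k)}\ge\cdots\ge a_l^{(k)}$ for $1\le k\le n-1$. We put $a^{(0)}_j=a_j^{(n)}=a_0^{(k)}=0$ and*
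$$q(a)=\frac12\sum_{j=1}^l\sum_{k=1}^n\big(a_j^{(k)}-a_j^{(k-1)}\big)^2 .$$

Taking the coefficient of a monomial in $x$ fixes the sums $\sum_ja_j^{(k)}$. Thus every string function of $\widehat{sl}(n)$ is a finite sum of fermionic series in $(n-1)(l-1)$ variables, all with the same quadratic part.

**Examples.** $1^0$. If $\kappa$ is a rectangle, then $\mathcal S(\kappa)$ has one element. This is the case treated in [Ge].

$2^0$. Take $n=3$ and $\Lambda=\Lambda_1+\Lambda_2$. Then $\kappa=(2,1)$ and $\mathcal S(\kappa)=\{22/3,\ 23/3\}$. Writing $a_j=a_j^{(1)}$ and $b_j=a_j^{(2)}$, we get
$$\chi_\Lambda=\frac{x_2x_3}{(t)_\infty^2}\sum_{\substack{a_1\ge a_2\\ b_1\ge b_2}}\frac{t^{\sum_j(a_j^2-a_jb_j+b_j^2)-a_1}\,(x_2t^{b_1-a_2}+x_3t^{-b_2})}{(t)_{a_1-a_2}(t)_{b_1-b_2}}\Big(\frac{x_1}{x_2}\Big)^{a_1+a_2}\Big(\frac{x_2}{x_3}\Big)^{b_1+b_2}.$$
At $x=(1,1,1)$ the series begins $8+37t$. This is as it should be: the degree one part of $V(\Lambda)$ is $8\otimes8$ with its $27$–dimensional component removed.

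**3.3. Arbitrary rectangles.**

Let $R$ be almost rectangular, consisting of $L_1$ copies of $\rho_1$, then $L_2$ copies of $\rho_2$, and so on. Every collection of rectangles can be arranged in this way.

We order $\mathcal B=\bigsqcup_a\mathrm{Tab}(\rho_a)$ first by $a$, and within each $\mathrm{Tab}(\rho_a)$ as follows. Given $T\ne U$, let $k$ be the least letter that occupies different boxes in $T$ and in $U$. Take the leftmost column that contains $k$ in exactly one of the two tableaux. We write $T\prec U$ if that tableau is $U$.

**Theorem 3.3.** *With this notation,*
$$t^{n(R)}\mathcal P_{R\mu}(t^{-1})=\sum_{\{k_T\}}t^{\sum_{T\prec U}d(T,U)k_Tk_U}\prod_a\frac{(t)_{L_a}}{\prod_{T\in\mathrm{Tab}(\rho_a)}(t)_{k_T}} .$$
*The sum is over the nonnegative integers $k_T$, $T\in\mathcal B$, with $\sum_{T\in\mathrm{Tab}(\rho_a)}k_T=L_a$ for each $a$, and $\sum_Tk_Tw(T)=\mu$.*

**Remark.** If all $R_a$ are rectangles, the left side is the unrestricted one dimensional sum of weight $\mu$ for $B_{R_1}\otimes\cdots\otimes B_{R_p}$, graded by coenergy [Sh1], [Sh2], [ScW]. For $R=((2,2),(1,1))$ and $\mu=(2,2,1,1)$ the theorem gives $2+4t+t^2$, in agreement with the example in [DS].

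## §4. Proofs of Theorems 2.1, 3.1, 3.2 and 3.3.

**4.1. Proof of Theorem 2.1.**

Put $v=t^{1/2}$, and let $r_i$ exchange $y_i$ and $y_{i+1}$. The Demazure–Lusztig operators
$$\tau_i=v+v^{-1}\,\frac{1-ty_i/y_{i+1}}{1-y_i/y_{i+1}}\,(r_i-1)$$
act on Laurent polynomials in $y_1,\dots,y_N$. They satisfy the braid relations and commute with multiplication by $r_i$–invariant polynomials. The exponents occurring in $\tau_iy^\delta$ lie on the segment from $\delta$ to $r_i\delta$. For $a>b$,
$$\tau_i(y_i^ay_{i+1}^b)=v^{-1}y_i^by_{i+1}^a+(v^{-1}-v)\sum_{b<e<a}y_i^ey_{i+1}^{a+b-e}.\tag{4.1}$$

For $\delta\in\mathbf Z^N$ let $\delta^+$ be its weakly decreasing rearrangement. Put $E_\delta=\tau_wy^{\delta^+}$, where $w$ is the shortest permutation with $w\delta^+=\delta$. These are the nonsymmetric Hall–Littlewood polynomials, and they satisfy
$$\tau_iE_\delta=E_{r_i\delta}\ \ \text{if }\delta_i>\delta_{i+1},\qquad \tau_iE_\delta=vE_\delta\ \text{ and }\ r_iE_\delta=E_\delta\ \ \text{if }\delta_i=\delta_{i+1}.\tag{4.2}$$

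Let $\mathrm{inv}(\delta)=\#\{i<j:\delta_i<\delta_j\}$. Let $f(\delta,\delta')$ be the number of pairs $i<j$ for which exactly one of $\delta_i<\delta_j$ and $\delta'_i<\delta'_j$ holds.

**Lemma 4.1.** *For all $\delta\in\mathbf Z^N$,*
$$\prod_{i=1}^N(1+x/y_i)\cdot E_\delta=\sum_{\varepsilon\in\{0,1\}^N}x^{|\varepsilon|}v^{f(\delta,\delta-\varepsilon)}E_{\delta-\varepsilon}.$$

*Proof.* Write $\delta'=\delta-\varepsilon$. If $\delta=\delta^+$, every pair counted by $\mathrm{inv}(\delta')$ has entries differing by one. By (4.1), $E_{\delta'}=v^{-\mathrm{inv}(\delta')}y^{\delta'}$. Since $\mathrm{inv}(\delta')=f(\delta,\delta')$, the formula holds for such $\delta$.

Now suppose that it holds for $\delta$, and that $\delta_i>\delta_{i+1}$. Apply $\tau_i$, and note that $\delta'_i\ge\delta'_{i+1}$.

If the inequality is strict, then $\tau_iE_{\delta'}=E_{r_i\delta'}$ and $f(r_i\delta,r_i\delta')=f(\delta,\delta')$. If it is an equality, then $\tau_iE_{\delta'}=vE_{r_i\delta'}$ and $f(r_i\delta,r_i\delta')=f(\delta,\delta')+1$. In either case we obtain the corresponding term of the formula for $r_i\delta$. ∎

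**Lemma 4.2.** *Let $b\in\mathbf Z$, $\delta\in\mathbf Z^{N-1}$ and $c=\#\{j:\delta_j>b\}$. There are Laurent polynomials $g_e$ such that*
$$E_{(b,\delta)}=v^{-c}y_1^bE_\delta(y_2,\dots,y_N)+\sum_{b<e\le\max\delta}y_1^e\,g_e(y_2,\dots,y_N).$$

*Proof.* The operators $\tau_2,\dots,\tau_{N-1}$ commute with $y_1$. By (4.2) we may therefore assume that $\delta$ is weakly decreasing. The case $c=0$ is then immediate, and so it holds for all $\delta$.

If $c>0$, write $\delta=(\delta_1,\bar\delta)$. By (4.2) and the case $c=0$,
$$E_{(b,\delta)}=\tau_1\big(y_1^{\delta_1}E_{(b,\bar\delta)}(y_2,\dots,y_N)\big).$$
Expand $E_{(b,\bar\delta)}$ by induction on $N$. For $e\le\delta_1$, the exponents of $y_1$ in $\tau_1(y_1^{\delta_1}y_2^e)$ lie in $[e,\delta_1]$. For $e=b$, the term with exponent $b$ is $v^{-1}y_1^by_2^{\delta_1}$, by (4.1). As $y_2^{\delta_1}E_{\bar\delta}=E_\delta$, the lemma follows. ∎

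Let $\alpha\in\mathbf Z^N$ have the entries $-1,-2,\dots$ in each block, and let $\beta=\alpha+\gamma$. Call $\delta$ *strict* if it is strictly decreasing in each block.

Let $J$ be the span of the Laurent polynomials that are fixed by some transposition inside a block. It is stable under multiplication by symmetric polynomials. Define
$$\Phi(g)=\mathrm{CT}(g\,y^{-\alpha}\,\Omega_R).$$
The series $y^{-\alpha}\Omega_R$ is antisymmetric in each block, so $\Phi(J)=0$.

**Lemma 4.3.**

*i) Modulo $J$, we have $E_\beta\equiv v^{-\mathrm{inv}(\beta)}y^\beta$ and $E_\alpha\equiv v^{-\mathrm{inv}(\alpha)}y^\alpha$.*

*ii) For strict $\delta$, $\Phi(E_\delta)$ equals $v^{-\mathrm{inv}(\alpha)}$ if $\delta=\alpha$, and $0$ otherwise.*

*Proof.* i) Apply Lemma 4.2 to the entries of $\beta$ from left to right. The error terms at step $i$ have the form
$$y_1^{\beta_1}\cdots y_{i-1}^{\beta_{i-1}}\,y_i^e\,g(y_{i+1},\dots,y_N),\qquad \beta_i<e\le\max_{j>i}\beta_j .$$
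There are none if $i$ is in the last block.

Suppose that $i$ is in the block of a rectangle of width $m$. In that block $\beta$ has the entries $m-1,m-2,\dots$. By dominance, all later entries are at most $m-1$. So $e=\beta_{i'}$ for some $i'<i$ in the same block, and the error term lies in $J$. The same argument, with $m=0$, applies to $\alpha$.

ii) The case $\delta=\alpha$ follows from i), since $\mathrm{CT}\,\Omega_R=1$. By homogeneity we may now assume $|\delta|=|\alpha|$ and $\delta\neq\alpha$. A strict vector with negative entries is componentwise at most $\alpha$. Hence $\delta_1^+\ge0$.

Put
$$\Delta=\prod_{i<j}\frac{1-y_i/y_j}{1-ty_i/y_j},\qquad h=y^{-\alpha}\prod_{\substack{i<j\\ \text{in one block}}}(1-ty_i/y_j),$$
so that $\Phi(g)=\mathrm{CT}(gh\Delta)$. We have
$$\big((\tau_i-v)g\big)\Delta=v^{-1}(r_ig-g)\Delta_i,$$
where $\Delta_i$ is $\Delta$ without its factor $(i,i+1)$. Since $\Delta_i$ is $r_i$–invariant, $\tau_i$ is self-adjoint for the bilinear form $\mathrm{CT}(g_1g_2\Delta)$. Thus
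$$\Phi(E_\delta)=\mathrm{CT}\big(y^{\delta^+}(\tau_{w^{-1}}h)\Delta\big).$$
All exponents in $h$ are positive, and the operators $\tau_i$ preserve this property. The series $\Delta$ contains no negative power of $y_1$. So every monomial in the last product has positive degree in $y_1$, and the constant term vanishes. ∎

We now prove Theorem 2.1. Multiply $E_\beta$ by
$$\prod_{k,i}(1+x_k/y_i)=\sum_\eta s_{\eta'}(X_n)s_\eta(y^{-1})$$
and apply $\Phi$. By Lemma 4.3 i) and (1.1), the result is
$$v^{-\mathrm{inv}(\beta)}\sum_\eta K_{\eta R}(t)s_{\eta'}(X_n).$$

We can also compute it by applying Lemma 4.1 with $x=x_n,\dots,x_1$ in turn. If $\delta$ is strict and $\delta-\varepsilon$ is not, then $E_{\delta-\varepsilon}\in J$ by (4.2). By Lemma 4.3 ii), only the sequences of strict vectors
$$\alpha=\delta^{(0)},\ \delta^{(1)},\ \dots,\ \delta^{(n)}=\beta$$
with increments in $\{0,1\}^N$ contribute. These are exactly the tuples of path families $\Gamma(T_a)$ with $T_a\in\mathrm{Tab}(R'_a)$.

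Take indices $i<j$ in blocks $a<b$. This pair is counted by $f(\delta^{(k)},\delta^{(k-1)})$ precisely when, at step $k$, the edges of paths $j$ and $i$ form a pair counted by $\mathrm{cr}(T_b,T_a)$. Pairs inside a block are never counted. Lemma 2.2 now gives
$$G(R'_1,\dots,R'_p;t)=t^{A_1}\sum_\eta K_{\eta R}(t)s_{\eta'}\tag{4.3}$$
for all $n$, with $A_1$ depending only on $R$.

To find $A_1$, take $n$ large and compare the coefficients of $x^{\gamma'}$. On the right the coefficient is $t^{A_1}$, by (1.2). On the left only the tuple $(T_a^0)$ contributes. Write $u=(i,j)\in R_a$ and $u'=(i',j')\in R_b$, with $a<b$. We find that $A_1$ counts the pairs with
$$\mathrm{ct}(u')=\mathrm{ct}(u),\ \ i'<i,\qquad\text{or}\qquad \mathrm{ct}(u')=\mathrm{ct}(u)+1,\ \ i'\ge i .$$
For the untransposed shapes, $A_0=\sum_{a<b}D(T_a^0,T_b^0)$ counts the pairs with
$$\mathrm{ct}(u')=\mathrm{ct}(u),\ \ i'>i,\qquad\text{or}\qquad \mathrm{ct}(u')=\mathrm{ct}(u)+1,\ \ i'<i .$$
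Among the $A$ pairs of (2.1), only those with $u=u'$ remain. Hence $A-A_0-A_1=n(R)$.

Substituting (4.3) into (2.1), we obtain
$$\sum_{T_a\in\mathrm{Tab}(R_a)} t^{\sum_{a<b}d(T_a,T_b)}x^{T_1}\cdots x^{T_p}=t^{n(R)}Q'_R(X_n;t^{-1}),$$
which is the theorem. ∎

**4.2. Proof of Theorem 3.1.**

Let $T$ be a row with entries $T(1)\le T(2)\le\cdots$, and put $T(0)=0$. For a tableau $U$ not wider than $T$, define
$$\langle T,U\rangle=\#\{u\in U:\ \mathrm{ct}(u)\ge0,\ \ T(\mathrm{ct}(u))\le U(u)\le T(\mathrm{ct}(u)+1)\}.$$
Then $\langle T,U\rangle+D(T,U)$ is the number of boxes of $U$ with nonnegative content. Also $\langle T^0,U^0\rangle$ is the width of $U$, which is the size of the intersection of the two shapes. So Theorem 2.1 reads
$$Q'_R=\sum_{T_1,\dots,T_L,S}t^{\sum_{a<b}\langle T_a,T_b\rangle+\sum_a\langle T_a,S\rangle}x^{T_1}\cdots x^{T_L}x^S .$$

Let $m_a^{(k)}$ be the number of entries $\le k$ in $T_a$, and put $\nu_j^{(k)}=\#\{a:m_a^{(k)}\ge j\}$. These numbers form a flag as in the theorem, and $\nu_0^{(k)}=L$. The number of $a$ with $T_a(j)\le k\le T_a(j+1)$ is $\nu_j^{(k)}-\nu_{j+1}^{(k-1)}$. Hence
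$$\sum_a\langle T_a,S\rangle=b_S(\nu),$$
which depends on the rows only through $\nu$. It remains to show that the rows with a given flag $\nu$ satisfy
$$\sum t^{\sum_{a<b}\langle T_a,T_b\rangle}=t^{c(\nu)}B_\nu(t).\tag{4.4}$$

Fix $k$, and write $m=m^{(k)}$ and $m'=m^{(k-1)}$. Let $\chi$ denote the indicator of a condition. The letters $k$ of $T_b$ contribute to $\langle T_a,T_b\rangle$ the amount
$$\#\{j:\ m'_b<j\le m_b,\ \ m'_a<j\le m_a+1\}=\big|(m'_a,m_a]\cap(m'_b,m_b]\cap\mathbf Z\big|+\chi(m'_b\le m_a<m_b).$$
The first terms, summed over $a<b$ and $k$, give $c(\nu)$. For the second terms we use
$$\chi(m'_b\le m_a<m_b)=\chi(m'_a<m'_b\le m_a)+\chi(m_a<m_b)-\chi(m'_a<m'_b).$$
The last two terms telescope in $k$. Their total is zero, because $m^{(0)}=0$ and $m^{(n)}=\lambda$ is weakly decreasing.

Now fix $m$, and sum $t^{\#\{a<b:\ m'_a<m'_b\le m_a\}}$ over all $m'\le m$ compatible with $\nu^{(k-1)}$. Choose the sets $\{b:m'_b=j\}$, $j\ge1$, in decreasing order of $j$.

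At stage $j$ there are $\nu_j^{(k)}-\nu_{j+1}^{(k-1)}$ available indices, namely those $a$ with $m_a\ge j$ that have not yet been chosen. We choose $\nu_j^{(k-1)}-\nu_{j+1}^{(k-1)}$ of them. The exponent increases by the number of pairs $a<b$ with $b$ chosen and $a$ available but not chosen. So the sum is
$$\prod_{j\ge1}\begin{bmatrix}\nu_j^{(k)}-\nu_{j+1}^{(k-1)}\\ \nu_j^{(k-1)}-\nu_{j+1}^{(k-1)}\end{bmatrix}_t ,$$
which depends only on $\nu$. Summing successively over $m^{(1)},\dots,m^{(n-1)}$ proves (4.4). ∎

**4.3. Proof of Theorem 3.2.**

Apply Theorem 3.1 to $R(M)$, so that $\lambda=(l^{nM})$. Substitute
$$\nu_j^{(k)}=kM+a_j^{(k)},\qquad 1\le j\le l .$$
The flags correspond to those arrays of Theorem 3.2 for which $a_j^{(k)}-a_j^{(k-1)}\ge-M$. The monomial attached to $(S,\nu)$ is
$$(x_1\cdots x_n)^{lM}\,x^S\prod_{k=1}^{n-1}(x_k/x_{k+1})^{\sum_ja_j^{(k)}}.$$
Since $a^{(0)}=a^{(n)}=0$, we have $c(\nu)=ln\binom M2+q(a)$.

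In $b_S(\nu)-b_S(a)$, each box above the diagonal contributes $M$. The diagonal box $(i,i)$ contributes $(n-S_{ii}+1)M$. Column $i$ has $\kappa'_i-i+1$ boxes on or below the diagonal, so
$$b_S(\nu)=b_S(a)+M|\kappa|+M\,\epsilon(S),\qquad \epsilon(S)=\sum_{(i,i)\in\kappa}(n-\kappa'_i+i-S_{ii}).$$
Each summand of $\epsilon(S)$ is nonnegative, because columns increase strictly. Thus $\epsilon(S)=0$ exactly when $S\in\mathcal S(\kappa)$.

After division by $t^{e_M}$, the exponent of $t$ is $q(a)+b_S(a)+M\epsilon(S)$. The form $q$ is positive definite and $b_S$ is linear. So, modulo any fixed power of $t$, only finitely many pairs $(S,a)$ contribute, uniformly in $M$. For large $M$ those with $\epsilon(S)>0$ disappear.

For fixed $a$, the binomial coefficient indexed by $(k,j)$ with $j<l$ is
$$\begin{bmatrix}M+a_j^{(k+1)}-a_{j+1}^{(k)}\\ a_j^{(k)}-a_{j+1}^{(k)}\end{bmatrix}_t\ \longrightarrow\ \frac1{(t)_{a_j^{(k)}-a_{j+1}^{(k)}}}.$$
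For $j=l$ it is
$$\begin{bmatrix}(k+1)M+a_l^{(k+1)}\\ kM+a_l^{(k)}\end{bmatrix}_t\ \longrightarrow\ \frac1{(t)_\infty}.$$
Proposition 1.1 identifies the limit with $\chi_\Lambda$. ∎

**4.4. Proof of Theorem 3.3.**

We exchange pieces of two path families, as is done for quantum minors in [DK].

Extend $\mathrm{cr}$ bilinearly to multisets of edges. Consider the associative $\mathbf Z[v^{\pm1}]$–algebra with basis $z^e$, indexed by these multisets, and product
$$z^ez^{e'}=v^{\mathrm{cr}(e,e')}z^{e+e'}.$$
For $\mathcal T\subset\mathrm{Tab}(\rho)$ put $Z(\mathcal T)=\sum_{T\in\mathcal T}z^{\Gamma(T)}$.

Order the pairs (step $k$, column $j$) lexicographically. Let $\mathcal T$ be the set of all tableaux of shape $\rho$ with prescribed behaviour at every pair preceding $(k,j)$. For all $T\in\mathcal T$, path $j$ is at the same vertex $P$ at time $k-1$. Write $\mathcal T=\mathcal T_0\sqcup\mathcal T_1$, according as the path idles or moves at $P$. Every element of $\mathcal T_0$ precedes every element of $\mathcal T_1$ in the order $\prec$.

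**Lemma 4.4.** $Z(\mathcal T_1)Z(\mathcal T_0)=t\,Z(\mathcal T_0)Z(\mathcal T_1)$.

*Proof.* Let $T\in\mathcal T_1$ and $U\in\mathcal T_0$. Delete the common edges of $\Gamma(T)$ and $\Gamma(U)$. Orient the remaining edges of $\Gamma(T)$ upwards and those of $\Gamma(U)$ downwards.

At a vertex used by only one family, join its two edges. At a vertex used by both, join the two lower edges if they are distinct, and join the two upper edges if they are distinct. Pull these two joins slightly apart. Since the two families have the same endpoints, we obtain disjoint oriented simple closed curves. As unoriented curves they depend only on $\Gamma(T)+\Gamma(U)$.

The local minima and maxima of the curves are the joins at vertices used by both families. Such an extremum is counted by $\mathrm{cr}(T,U)$ exactly when the edge of $T$ is on the right, that is, when the curve turns counterclockwise there.

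Let $C$ be the curve through the two upper edges at $P$. The families coincide up to time $k-1$, so $P$ is a lowest point of $C$. The curve turns counterclockwise at $P$, and hence it is oriented counterclockwise. Its tangent makes one full turn. So it has exactly two more counterclockwise extrema than clockwise ones.

Exchange the edges of the two families along $C$. We obtain two vertex-disjoint families with the same endpoints, the same sum of edges and the same prescribed behaviour. The orientation of $C$ is reversed, so $\mathrm{cr}$ decreases by $2$. The new pair lies in $\mathcal T_0\times\mathcal T_1$, and the same exchange inverts the map. ∎

By the $t$–binomial theorem,
$$Z(\mathcal T)^L=\sum_i\begin{bmatrix}L\\ i\end{bmatrix}_tZ(\mathcal T_0)^iZ(\mathcal T_1)^{L-i}.$$
Repeating this at the successive pairs $(k,j)$, we get
$$Z(\mathrm{Tab}(\rho))^L=\sum_{\sum k_T=L}\frac{(t)_L}{\prod_T(t)_{k_T}}\ \prod_T\big(z^{\Gamma(T)}\big)^{k_T},$$
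with the last product taken in the order $\prec$.

Multiply these identities for $(\rho_1,L_1),(\rho_2,L_2),\dots$ in this order. Then apply the linear map that sends $z^e$ to the monomial with one factor $x_k$ for each move at step $k$. We have $\mathrm{cr}(T,T)=0$, and by Lemma 2.2,
$$\mathrm{cr}(T,U)=2d(T,U)+\mathrm{cr}(T^0,U^0).$$
The terms $\mathrm{cr}(T^0,U^0)$ contribute the same power of $v$ to both sides. After it is cancelled, the left side is $t^{n(R)}Q'_R(X_n;t^{-1})$, by Theorem 2.1. The right side is the generating function of the sums in Theorem 3.3. ∎

## §5. One dimensional sums with boundary conditions.

Let $\rho$ be a rectangle and $B=\mathrm{Tab}(\rho)$. The local energy $H(T,U)$ is the number of boxes of the product tableau $T\cdot U$ below the last row of $\rho$. The one dimensional sum with boundary condition $T_0\in B$ is
$$F_L(T_0)=\sum_{T_1,\dots,T_L\in B}t^{\sum_{j=1}^L(L+1-j)H(T_{j-1},T_j)}x^{T_1}\cdots x^{T_L}.$$
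This is the definition of [KMOTU], to which [Ki] refers. (The recurrence (7.4) of [Ki] is printed without the factor $L+1$ and without the shift of weight.) Other usual conventions differ by $t\to t^{-1}$, by a factor $t^{c\binom{L+1}2}$, or by reversal of the alphabet. None of these changes affects what follows.

Conjecture 7.1 of [Ki] asserts that there are a quadratic form $Q$ and linear forms $l_{T_0}$ such that, for all $L$ and $T_0$,
$$F_L(T_0)=\sum_{\sum k_T=L}t^{\sum Q(T,U)k_Tk_U+\sum l_{T_0}(T)k_T}\,\frac{(t)_L}{\prod_T(t)_{k_T}}\ \prod_T(x^T)^{k_T}.\tag{5.1}$$
For $T_0=T^0$ we have $H(T_0,\cdot)=0$. In that case (5.1) holds for every rectangle, by Theorem 3.3 and the Remark after it.

**Theorem 5.1.** *For $\rho=(3)$ and $n=3$, no forms $Q$ and $l_{T_0}$ satisfy (5.1) for all $T_0$ and for $L=1,2$.*

*Proof.* Identify a row with its weight $T=T_1T_2T_3$. Then
$$H(T,U)=\min(T_2+T_3,\ T_3+U_1,\ U_1+U_2).$$
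Distinct rows have distinct weights, so the case $L=1$ forces $Q(T,T)+l_{T_0}(T)=H(T_0,T)$.

Take $L=2$ and the weight $222$. The relevant pairs are as follows.

| $T$ | 111 | 210 | 012 | 201 | 021 | 120 | 102 |
|---|---|---|---|---|---|---|---|
| $U$ | 111 | 012 | 210 | 021 | 201 | 102 | 120 |
| $H(T,U)$ | 2 | 0 | 3 | 1 | 2 | 1 | 2 |
| $H(210,T)$ | 1 | 1 | 0 | 1 | 0 | 1 | 1 |

Let $a,b,c,e$ be the values of $Q(T,U)+Q(U,T)$ on the pairs $\{210,012\}$, $\{201,021\}$, $\{120,102\}$, $\{111,111\}$. In (5.1), each pair has as exponent this value plus $H(T_0,T)+H(T_0,U)$. For $T_0=300$ and $T_0=210$ we obtain
$$t^e+(1+t)(t^a+t^b+t^c)=1+2t+3t^2+t^3,\tag{5.2}$$
$$t^{e+2}+(1+t)(t^{a+1}+t^{b+1}+t^{c+2})=2t^2+3t^3+2t^4 .\tag{5.3}$$
Subtract $t$ times (5.2) from (5.3), and divide by $t(t-1)$. This gives
$$t^e+(1+t)t^c=1+t+t^2.\tag{5.4}$$

Let $\theta(T_1T_2T_3)=T_3T_1T_2$. The formula for $H$ shows that
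$$H(\theta T,\theta U)=H(T,U)+U_3-T_3 .$$
Hence applying $\theta$ to $T_0$, $T$ and $U$ changes all exponents on both sides of the identity of weight $222$ by the same constant.

The map $\theta$ fixes $111$ and permutes the other three pairs cyclically. So the rotations of the two boundary conditions give (5.4) with $a$, and with $b$, in place of $c$. Therefore $a=b=c$. The left side of (5.2) then has two coefficients that are at least $3$, while the right side has only one. This is a contradiction. ∎

The following questions are not settled here.

**Problem 1.** Does (5.1) hold for every $T_0$ if the quadratic form is allowed to depend on $T_0$?

**Problem 2.** Find a fermionic formula without signs for $\mathcal P_{R\mu}(t)$ when $R$ is an arbitrary dominant sequence. The proof of Lemma 4.3 i) uses that every shape except the last is a rectangle.
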